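\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\pd}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\HCF}{\mathrm{HCF}_{\mathrm U}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\title[Hermitian curvature flow on C-spaces]{Casimir tensors and the Hermitian curvature flow on C-spaces}
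\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Panelli and Podest\`a on the Hermitian curvature flow of C-spaces over Hermitian symmetric spaces. The inverse of an invariant metric is a combination of Casimir tensors plus a term along the fiber, and this last term does not move. The extinction time, the collapsing foliation, the static metrics and the limit of the normalized flow all follow from the resulting formula.
\end{abstract}

\maketitle

\section{Introduction}

On a Hermitian manifold $(M,J,h)$ the Chern connection leads to several extensions of the K\"ahler-Ricci flow. In \cite{ST} Streets and Tian defined the Hermitian curvature flows
$$h'=-S+Q,$$
in which $S$ is the second Chern-Ricci tensor and $Q$ is quadratic in the torsion, and they proved short time existence and uniqueness on compact manifolds. In \cite{U} Ustinovskiy found a choice of $Q$ for which Griffiths non-negativity is preserved. Following \cite{PP}, we call the corresponding flow $\HCF$. In \cite{U2} he expressed its velocity through Lie brackets when the metric is induced by a positive definite inner product on a space of holomorphic vector fields. He deduced an ODE for such metrics on complex homogeneous manifolds, and showed that the one induced by the Killing form of a compact simple group is static (see \cite[\S 2]{St} for semisimple groups).

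In \cite{PP} Panelli and Podest\`a described the $\HCF$ of all invariant metrics on a C-space $G/L$ whose Tits fibration has a Hermitian symmetric base. They showed that the flow becomes singular in finite time, identified the kernel of the limit, classified the invariant static metrics and proved a convergence result for the normalized flow. Their proof, the only one we know, computes the connection, the torsion and the curvature in a Chevalley basis. It then integrates a matrix Riccati equation and finds the limits by expanding determinants and adjugate matrices.

Here we prove their theorem without any of these steps. Each simple factor $G_i$ of $G$ gives a Casimir tensor $C_i$ on $M$, and we observe that every invariant metric satisfies
$$h^{-1}=\sum_i h_i^{-1}C_i+P,$$
where $h_i>0$ and $P$ is built from the holomorphic vector fields along the fibers. The tensor $P$ may have negative eigenvalues, but Ustinovskiy's bracket formula holds regardless of signs. The fields along the fibers commute with all the fields involved, so $P$ drops out of the formula and the flow becomes
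$$h_i'=-\tfrac12,\qquad P'=0 .$$
The bracket formula, its coordinate proof and the static metric of the Killing form are due to Ustinovskiy. Our contribution is the above decomposition and the way it yields the whole theorem. We prove the bracket formula in full, and no result of \cite{PP} or \cite{U2} is assumed. The argument also covers complex quadrics, which are excluded from the base in \cite{PP}.

Section 2 recalls the structure of C-spaces and the definition of the flow. Section 3 computes the velocity of the flow at an invariant metric. Section 4 draws the consequences, which are collected in Theorem \ref{Main} and complemented by Proposition \ref{GH}.

\subsection*{Notation}
The Lie algebra of a group is written with the matching gothic letter, and $\kappa$ is the Killing form of $\fg$. For a real tangent vector $v$ we put $v^{10}=\frac12(v-\sqrt{-1}Jv)$. A \emph{Hermitian tensor} on a complex vector space $V$ is a real linear combination of tensors $v\otimes\bar v$ with $v\in V$. It is the same thing as a Hermitian form on $V^*$, and inequalities are meant in this sense.

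\section{Preliminaries}

Let $M=G/L$ be a simply connected C-space, that is, a compact simply connected complex manifold on which a compact connected semisimple group $G$ acts transitively by biholomorphisms. Put $m=\dim_\C M$ and $o=[L]$. The Tits fibration $\pi:M\to N=G/K$ is an equivariant holomorphic map onto a flag manifold, where $K$ is connected and $K/L$ is a torus (see \cite{W,A}, or \cite{L} for a recent account). We assume throughout that $N=N_1\times\dots\times N_s$, where the $N_i=G_i/K_i$ are irreducible Hermitian symmetric spaces of complex dimension $n_i\ge2$ and the $G_i$ are the simple factors of $G$.

In the Cartan decomposition $\fg_i=\fk_i\oplus\fn_i$ the $\fk_i$-module $\fn_i$ is irreducible. Moreover $\fk_i=\fs_i\oplus\R Z_i$, where $\fs_i=[\fk_i,\fk_i]\subset\fl$ and $Z_i$ is central in $\fk_i$. Let $\ff$ be the $\kappa$-orthogonal complement of $\fl$ in $\fk$. It lies in the center of $\fk$, and
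$$T_oM=\fm:=\ff\oplus\fn,\qquad \fn:=\fn_1\oplus\dots\oplus\fn_s .$$
Since $\pi$ is holomorphic, $J$ preserves $\ff$ and equals $\ad Z_i$ on $\fn_i$. In particular $\Ad(K)$ commutes with $J$ on $\fm$.

\begin{lemma}\label{metrics}
A Hermitian inner product $h$ on $\fm$ defines an invariant metric on $M$ if and only if $\ff,\fn_1,\dots,\fn_s$ are mutually orthogonal and $h=-h_i\kappa$ on each $\fn_i$ for some $h_i>0$. In this case $h$ is $\Ad(K)$-invariant.
\end{lemma}

\begin{proof}
As $Z_i$ acts on $\fn_i$ by $J$, the complex $\fs_i$-module $\fn_i$ is irreducible. As $n_i\ge2$, it is non-trivial, so $[\fs_i,\fn_i]=\fn_i$. The other summands of $\fm$ are annihilated by $\fs_i$, hence they are orthogonal to $\fn_i$ for any invariant $h$. Schur's lemma over $\C$ gives $h=-h_i\kappa$ on $\fn_i$. Conversely, an inner product of this form is $\Ad(K)$-invariant, because $K$ acts trivially on $\ff$.
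\end{proof}

So an invariant metric is a pair $(h^N,h^F)$, where $h^N=h|_{\fn\times\fn}$ is given by $h_1,\dots,h_s$ and $h^F=h|_{\ff\times\ff}$ is an arbitrary Hermitian inner product.

We now recall the flow. In holomorphic coordinates, with summation over repeated Greek indices, the second Chern-Ricci tensor and the torsion are
$$S_{\alpha\bar\beta}=h^{\mu\bar\nu}\bigl(-\pd_\mu\pd_{\bar\nu}h_{\alpha\bar\beta}+h^{\rho\bar\sigma}\pd_\mu h_{\alpha\bar\sigma}\,\pd_{\bar\nu}h_{\rho\bar\beta}\bigr),\qquad
\tau_{\mu\rho\bar\beta}=\pd_\mu h_{\rho\bar\beta}-\pd_\rho h_{\mu\bar\beta}.$$
The $\HCF$ is the equation
$$h'=-\Theta(h),\qquad \Theta_{\alpha\bar\beta}:=S_{\alpha\bar\beta}+\tfrac12h^{\mu\bar\nu}h^{\rho\bar\sigma}\tau_{\mu\rho\bar\beta}\,\ol{\tau_{\nu\sigma\bar\alpha}},$$
and $h$ is \emph{static} if $\Theta(h)=\lambda h$ for some $\lambda\in\R$. This is the normalization used in \cite{U2} and in the computations of \cite{PP}. On invariant metrics the flow is an ODE, which can be solved in both time directions. For $t\ge0$ its solution is the only solution of the parabolic equation with the given initial metric \cite{ST}.

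We will work with the Hermitian tensor $h^{-1}=h^{\alpha\bar\beta}\pd_\alpha\otimes\pd_{\bar\beta}$ and with $\Theta^\sharp$, whose components are $\Theta^{\beta\bar\alpha}=h^{\beta\bar\nu}h^{\mu\bar\alpha}\Theta_{\mu\bar\nu}$. The flow and the static equation then read
\begin{equation}\label{dual}
(h^{-1})'=\Theta^\sharp\qquad\text{and}\qquad\Theta^\sharp=\lambda h^{-1}.
\end{equation}

\section{The computation of the tensor $\Theta^\sharp$}

The first lemma holds on any Hermitian manifold. For positive coefficients it is the formula of \cite[\S 3]{U2}.

\begin{lemma}\label{bracket}
Suppose that $h^{-1}=\sum_a c_aX_a\otimes\ol{X_a}$ for finitely many holomorphic vector fields $X_a$ and real constants $c_a$ of any sign. Then
$$\Theta^\sharp=\frac12\sum_{a,b}c_ac_b\,[X_a,X_b]\otimes\ol{[X_a,X_b]}.$$
\end{lemma}

\begin{proof}
We compute at a point where the coordinates are chosen so that $h_{\alpha\bar\beta}=\delta_{\alpha\beta}$. There $\Theta^{\beta\bar\alpha}=\Theta_{\alpha\bar\beta}$ and $dh^{\beta\bar\alpha}=-dh_{\alpha\bar\beta}$. Differentiating the inverse matrix twice, and using the skew-symmetry of $\tau$, we find
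\begin{align*}
S_{\alpha\bar\beta}&=\pd_\mu\pd_{\bar\mu}h^{\beta\bar\alpha}-\pd_\mu h_{\nu\bar\beta}\,\pd_{\bar\mu}h_{\alpha\bar\nu},\\
\tfrac12\tau_{\mu\nu\bar\beta}\,\ol{\tau_{\mu\nu\bar\alpha}}&=\pd_\mu h_{\nu\bar\beta}\,\bigl(\pd_{\bar\mu}h_{\alpha\bar\nu}-\pd_{\bar\nu}h_{\alpha\bar\mu}\bigr).
\end{align*}
Add these and substitute $h^{\beta\bar\alpha}=\sum_ac_aX_a^\beta\ol{X_a^\alpha}$. Since the functions $X_a^\beta$ are holomorphic,
\begin{align*}
\Theta^{\beta\bar\alpha}&=h^{\mu\bar\nu}\pd_\mu\pd_{\bar\nu}h^{\beta\bar\alpha}-\pd_\mu h^{\beta\bar\nu}\,\pd_{\bar\nu}h^{\mu\bar\alpha}\\
&=\sum_{a,b}c_ac_b\,X_a(X_b^\beta)\,\ol{\bigl(X_a(X_b^\alpha)-X_b(X_a^\alpha)\bigr)}.
\end{align*}
The last factor is $\ol{[X_a,X_b]^\alpha}$, which is skew in $a,b$. We may therefore replace $X_a(X_b^\beta)$ by $\frac12[X_a,X_b]^\beta$.
\end{proof}

Our manifold $M$ carries two families of holomorphic vector fields. The first comes from the action of $G$. For $\xi\in\fg$ let $X_\xi$ be the $(1,0)$-part of the generator of $\exp(t\xi)$, so that $[X_\xi,X_\eta]=-X_{[\xi,\eta]}$. Given a $(-\kappa)$-orthonormal basis $\{\xi_a\}$ of $\fg_i$, we define the \emph{Casimir tensor}
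$$C_i:=\sum_aX_{\xi_a}\otimes\ol{X_{\xi_a}}\ \ge0 .$$
It is independent of the orthonormal basis, and therefore $G$-invariant.

The second family comes from the fibers. For $v\in\ff$ the element $z=\exp(tv)$ is central in $K$, so $gL\mapsto gzL$ is well defined. These maps commute with $G$ and with each other. They are holomorphic, because after composition with the action of $z^{-1}$ their differential at $o$ is $\Ad(z^{-1})|_\fm$, which commutes with $J$. The $(1,0)$-parts $Y_v$ of their generators are thus $G$-invariant holomorphic fields, with
\begin{equation}\label{central}
Y_v(o)=v^{10},\qquad [Y_v,Y_w]=[Y_v,X_\xi]=0 .
\end{equation}
We call \emph{vertical} any linear combination of the tensors $Y_v\otimes\ol{Y_v}$ with constant real coefficients. The vertical tensors are exactly the $G$-invariant extensions of the Hermitian tensors on $\ff^{10}$.

\begin{proposition}\label{key}
The inverses of the invariant Hermitian metrics on $M$ are the positive definite tensors of the form
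\begin{equation}\label{dec}
h^{-1}=\sum_{i=1}^sh_i^{-1}C_i+P,\qquad P\text{ vertical}.
\end{equation}
This expression is unique, the $h_i$ are the constants of Lemma \ref{metrics}, and
\begin{equation}\label{theta}
\Theta^\sharp=\frac12\sum_{i=1}^sh_i^{-2}C_i .
\end{equation}
\end{proposition}

\begin{proof}
Compute $C_i$ at $o$ with a basis adapted to $\fk_i\oplus\fn_i$. The vectors of $\fk_i$ contribute a Hermitian tensor on $\ff^{10}$. In $\fn_i$ we take a basis of the form $\{e_a,Je_a\}$, which contributes $2\sum_a e_a^{10}\otimes\ol{e_a^{10}}$. This is the inverse of $-\kappa|_{\fn_i\times\fn_i}$, since the vectors $\sqrt2\,e_a^{10}$ form a unitary basis. All the tensors involved are invariant, so Lemma \ref{metrics} gives \eqref{dec} and its uniqueness.

Now apply Lemma \ref{bracket} to \eqref{dec}. By \eqref{central}, and because the ideals $\fg_i$ commute, only brackets within a single $\fg_i$ survive. The structure constants $\gamma_{abc}$ of $\fg_i$ in the basis $\{\xi_a\}$ are real and totally skew, so
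$$\sum_{a,b}\gamma_{abc}\gamma_{abd}=-\tr(\ad\xi_c\,\ad\xi_d)=\delta_{cd}.$$
Hence $\sum_{a,b}X_{[\xi_a,\xi_b]}\otimes\ol{X_{[\xi_a,\xi_b]}}=C_i$, and \eqref{theta} follows.
\end{proof}

\section{The analysis of the flow and of the static metrics}

By \eqref{dual} and Proposition \ref{key}, the flow of invariant metrics is the system $(h_i^{-1})'=\frac12h_i^{-2}$, $P'=0$. If the initial metric $h_o$ has constants $A_1,\dots,A_s$, the solution is $h_i(t)=A_i-t/2$ and
\begin{equation}\label{sol}
h(t)^{-1}=h_o^{-1}+\sum_{i=1}^sf_i(t)\,C_i,\qquad f_i(t):=\frac1{A_i-t/2}-\frac1{A_i}.
\end{equation}
Order the factors so that $A_1=\dots=A_p<A_i$ for $i>p$, and put $T:=2A_1$. The metric $h^N(t)$ depends only on $h^N_o$, and its maximal domain is $(-\infty,T)$. As $t\to T$ the factors $N_1,\dots,N_p$ shrink to points, so the base collapses to $N_{p+1}\times\dots\times N_s$.

On $(-\infty,T)$ the right-hand side of \eqref{sol} is continuous and non-decreasing in $t$, and it is positive definite at $t=0$. It is therefore positive definite precisely on an interval $(-r,T)$ with $0<r\le+\infty$, which is the maximal domain of $h(t)$ and of $h^F(t)$. Being non-increasing, $h(t)$ converges as $t\to T$ to an invariant positive semidefinite Hermitian form $\hat h$.

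Consider the compact connected normal subgroup $U:=G_1\cdots G_p$ of $G$. The biholomorphisms of a compact complex manifold form a complex Lie group (see \cite{A}), so the complexification $U^c$ acts holomorphically on $M$. The space $T^{10}_x(U^c\cdot x)$ is the complex span of the vectors $X_\xi(x)$, $\xi\in\fu$. It is thus the image at $x$ of the Hermitian tensor $D:=C_1+\dots+C_p$.

\begin{proposition}\label{kernel}
At every $x\in M$ the kernel of $\hat h$ is $T_x(U^c\cdot x)$.
\end{proposition}

\begin{proof}
As $t\to T$ the function $f:=f_1=\dots=f_p$ tends to $+\infty$, while the $f_i$ with $i>p$ stay bounded. By \eqref{sol} there is a constant $c\ge1$ such that
$$h_o^{-1}+fD\ \le\ h(t)^{-1}\ \le\ c\,h_o^{-1}+fD\qquad\text{for }0\le t<T.$$
Choose an $h_o$-unitary basis $\{E_a\}$ of $T_x^{10}M$ in which $D=\sum_a\mu_aE_a\otimes\ol{E_a}$, with $\mu_a\ge0$. Inversion reverses inequalities, so for $v=\sum_av_aE_a$ we have
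$$\sum_a\frac{|v_a|^2}{c+f\mu_a}\ \le\ h(t)(v,\bar v)\ \le\ \sum_a\frac{|v_a|^2}{1+f\mu_a}.$$
Letting $t\to T$, we see that $\hat h(v,\bar v)=0$ if and only if $v_a=0$ whenever $\mu_a=0$. This says that $v$ lies in the image of $D$.
\end{proof}

The kernel of $\hat h$ has constant rank by $G$-invariance. As $U^c$ is connected, this distribution is integrable and its leaves are the $U^c$-orbits.

\subsection{Static metrics}
The fields $X_\xi$, $\xi\in\fg$, span $T^{10}M$, so $C:=C_1+\dots+C_s$ is positive definite and $h_*:=C^{-1}$ is an invariant metric. By \eqref{dual} and Proposition \ref{key}, an invariant metric satisfies $\Theta(h)=\lambda h$ if and only if
$$h_i^{-1}=2\lambda\quad(i=1,\dots,s),\qquad\lambda P=0 .$$
This means that $\lambda>0$ and $h^{-1}=2\lambda C$. The invariant static metrics are therefore exactly the positive multiples of $h_*$.

Assume now that $h^N(t)\to0$ as $t\to T$, that is, $p=s$. Then \eqref{sol} gives
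$$f(t)\,h(t)=\bigl(C+f(t)^{-1}h_o^{-1}\bigr)^{-1}\longrightarrow h_* ,$$
and in particular $h(t)\to0$. The normalization $h\mapsto\vol_h(M)^{-1/m}h$ is continuous on invariant metrics and unaffected by scaling. Hence the flow normalized to unit volume converges to the static metric $\vol_{h_*}(M)^{-1/m}h_*$.

\medskip
Together with Lemma \ref{metrics}, the above proves the following statement. It is \cite[Theorem 4.4]{PP}, without the restriction on quadrics.

\begin{theorem}\label{Main}
Let $M=G/L$ be a simply connected C-space. Assume that the base $N$ of its Tits fibration is Hermitian symmetric, with irreducible factors of complex dimension at least two. The invariant Hermitian metrics on $M$ correspond to the pairs $(h^N,h^F)$ formed by an $\Ad(L)$-invariant Hermitian metric on $\fn$ and any Hermitian metric on $\ff$. The $\HCF$ starting at such a pair $(h_o^N,h_o^F)$ has the following properties.
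\begin{itemize}
\item[i)] The solution is an invariant metric $h(t)=(h^N(t),h^F(t))$, and $h^N(t)$ is determined by $h_o^N$ alone.
\item[ii)] The maximal domain of $h^N(t)$ is $(-\infty,T)$ with $0<T<+\infty$, and $h^F(t)$ is defined and positive definite on $(-r,T)$ for some $0<r\le+\infty$. As $t\to T$, the base collapses to the product of some of its factors (possibly none), and $h(t)$ tends to a positive semidefinite Hermitian form $\hat h$. The kernel of $\hat h$ is an integrable distribution, whose leaves are the orbits of $U^c$ for a compact connected normal subgroup $U$ of $G$.
\item[iii)] Up to homothety there is exactly one invariant static metric on $M$. If $h^N(t)\to0$ as $t\to T$, then $h(t)\to0$ and the volume-normalized flow converges to a static metric.
\end{itemize}
\end{theorem}

\begin{remark}
The constant tensor $P$ also decides whether the solution is ancient. Indeed $h(t)^{-1}-P=\sum_i(A_i-t/2)^{-1}C_i$ is positive definite and tends to $0$ as $t\to-\infty$. So $r=+\infty$ if and only if $P\ge0$.
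\end{remark}

For completeness we include the complement \cite[Proposition 4.5]{PP}, which is not needed for the theorem. The proof is a shortened form of the original one. Let $d_t$ be the distance of $h(t)$.

\begin{proposition}\label{GH}
Suppose that the $U^c$-orbits are closed. Then the leaf space is $G/\hat U$ for a closed subgroup $\hat U$, the form $\hat h$ is the pull-back of an invariant Riemannian metric $\bar h$ on $G/\hat U$, and $(M,d_t)$ converges to $(G/\hat U,\bar h)$ in the Gromov-Hausdorff sense as $t\to T$.
\end{proposition}

\begin{proof}
The stabilizer $\hat U$ in $G$ of the leaf through $o$ is closed. Since $G$ permutes the leaves, they are the fibers of the projection $\varpi:G/L\to G/\hat U$. We have $\hat U\subseteq UK$, because $\pi(U^c\cdot o)=U\cdot\pi(o)$. View $\hat h$ as a form on $\fg$, with kernel $\hat\fu\supseteq\fu$. It is $\Ad(K)$-invariant by Lemma \ref{metrics}, and $\Ad(U)$-invariant because $U$ acts trivially on $\fg/\fu$. Thus $\hat h=\varpi^*\bar h$ for an invariant metric $\bar h$.

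As $h(t)$ decreases to $\hat h$, the distance $d_t(x,y)$ decreases to the infimum of the $\hat h$-lengths of the paths from $x$ to $y$. This infimum is the $\bar h$-distance between $\varpi(x)$ and $\varpi(y)$, since paths can be lifted and the fibers are connected. By Dini's theorem the convergence is uniform on $M\times M$, so the distortion of the surjection $\varpi$ tends to zero.
\end{proof}

\subsection{Example}
Let $M=S^{2n_1+1}\times S^{2n_2+1}$, with $n_1,n_2\ge2$, be a Calabi-Eckmann manifold, where $G_i=\mathrm{SU}(n_i+1)$ and $\ff=\R Z_1\oplus\R Z_2$. Fix a non-zero $V\in\ff^{10}$, and write $Z_i^{10}=z_iV$ and $H=h(V,\ol V)$. Since $-\kappa(Z_i,Z_i)=2n_i$, the fiber component of \eqref{sol} is
$$\frac1{H(t)}=\frac1{H(0)}+\frac{|z_1|^2}{2n_1}f_1(t)+\frac{|z_2|^2}{2n_2}f_2(t).$$
Both $z_i$ are non-zero, so the fiber always shrinks to a point. If $A_1<A_2$, then $M$ collapses to $\C P^{n_2}$. If $A_1=A_2$, then the normalized flow converges to a multiple of $h_*$, which has $h_1=h_2=1$ and $H^{-1}=|z_1|^2/(2n_1)+|z_2|^2/(2n_2)$.

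\begin{thebibliography}{PP}

\bibitem[A]{A} D.~Akhiezer.
\newblock Lie group actions in complex analysis.
\newblock Aspects of Mathematics, vol.~E27, Vieweg (1995).

\bibitem[L]{L} J.~Lauret.
\newblock {\em Compact homogeneous complex manifolds}.
\newblock arXiv:2608.30747 (2026).

\bibitem[PP]{PP} F.~Panelli, F.~Podest\`a.
\newblock {\em Hermitian Curvature Flow on compact homogeneous spaces}.
\newblock arXiv:1903.10273 (2019).

\bibitem[St]{St} J.~Stanfield.
\newblock {\em Positive Hermitian Curvature Flow on special linear groups and perfect solitons}.
\newblock arXiv:2112.09344 (2021).

\bibitem[ST]{ST} J.~Streets, G.~Tian.
\newblock {\em Hermitian curvature flow}.
\newblock J. Eur. Math. Soc. {\bf 13} (2011), 601--634.

\bibitem[U]{U} Y.~Ustinovskiy.
\newblock {\em The Hermitian curvature flow on manifolds with non-negative Griffiths curvature}.
\newblock Amer. J. Math. {\bf 141} (2019), 1751--1775.

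\bibitem[U2]{U2} Y.~Ustinovskiy.
\newblock {\em Hermitian curvature flow on complex homogeneous manifolds}.
\newblock Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 21} (2020), 1553--1572; arXiv:1706.07023.

\bibitem[W]{W} H.C.~Wang.
\newblock {\em Closed manifolds with homogeneous complex structure}.
\newblock Amer. J. Math. {\bf 76} (1954), 1--32.

\end{thebibliography}
\end{document}
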